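\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\C{\mathbb{C}}
\newcommand\F{\mathbb{F}}
\newcommand\Z{\mathbb{Z}}
\newcommand\cC{\mathcal{C}}
\newcommand\cD{\mathcal{D}}
\newcommand\cE{\mathcal{E}}
\newcommand\cG{\mathcal{G}}
\newcommand\cZ{\mathcal{Z}}
\newcommand\fA{\mathfrak{A}}
\newcommand\fS{\mathfrak{S}}
\newcommand\Aut{\operatorname{Aut}}
\newcommand\End{\operatorname{End}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Fix{\operatorname{Fix}}
\newcommand\Irr{\operatorname{Irr}}
\newcommand\Ind{\operatorname{Ind}}
\newcommand\Rep{\operatorname{Rep}}
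\newcommand\id{\mathrm{id}}
\newcommand\Ad{\mathrm{Ad}}
\newcommand\biota{\bar{\iota}}

\title{Goldman-type theorems for doubly transitive\\ and affine permutation groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the group-subgroup subfactors of doubly transitive permutation groups, among all finite depth subfactors, by a condition on their fusion rules.
For every doubly transitive group and every primitive affine group, we show that a subfactor with the fusion rules of the corresponding group-subgroup subfactor is itself a group-subgroup subfactor.
The principal graph alone suffices for the Suzuki groups, a case left open by Izumi, and also for the Ree groups, the unitary groups $PSU_3(q)$, the symplectic groups $Sp_{2d}(2)$, and the affine symplectic groups.
\end{abstract}

\section{Introduction}
By Goldman's theorem \cite{G}, a subfactor of index 2 comes from an action of $\Z_2$.
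It is natural to ask how far this extends.
Let $\Gamma$ be a finite transitive permutation group with point stabilizer $G$.
An outer action of $\Gamma$ on a factor $R$ gives the \textit{group-subgroup subfactor}
$$M=R\rtimes \Gamma\supset N=R\rtimes G.$$
A \textit{Goldman-type theorem}, in the terminology of Izumi \cite{I24}, asserts that every subfactor with the same principal graph has this form, with $R$ unique up to inner conjugacy.
Early instances are $\fS_3$ \cite{I92} and $\fA_5$ \cite{IMPP}.
The assertion fails for the imprimitive action of the dihedral group of order 8 on four points \cite{IK}.
In \cite{I24} it was proved for the Frobenius groups, the sharply 3-transitive and sharply 4-transitive groups, and $PSL_2(q)$.

The proofs in \cite{I24} descend along a chain of point stabilizers.
Each step requires a Goldman-type theorem for the stabilizer and an analysis adapted to the group at hand.
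The Suzuki groups, which form the remaining family of Zassenhaus groups, were left open there because their point stabilizers are imprimitive Frobenius groups with non-commutative kernels.

In this paper we reconstruct $\Gamma$ in a single step, without reconstructing its stabilizer first.
Let $\iota:N\hookrightarrow M$ be the inclusion map.
Our results are the following.
\begin{itemize}
\item[(1)] Let $M\supset N$ be any finite depth subfactor of index larger than 2 such that $[\biota\iota]=[\id]\oplus[\lambda]$ with $\lambda$ irreducible.
Let $\eta$ be the sum of the irreducible components of $\lambda^2$ of dimension less than $d(\lambda)$.
Then $M\supset N$ is the group-subgroup subfactor of a doubly transitive group if and only if $d(\eta)=d(\lambda)$ and no power of $\eta$ contains $\lambda$ (Theorem \ref{char}).
No group appears in this condition, and the index is not assumed to be an integer.

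\item[(2)] Let $\Gamma$ be any doubly transitive group or any primitive affine group.
Every subfactor with the fusion rules of $R\rtimes\Gamma\supset R\rtimes G$ is a group-subgroup subfactor (Theorem \ref{fusion}).
This includes all primitive solvable groups.
The theorem also applies to other primitive groups, such as $PSL_d(q)$ acting on any Grassmannian.

\item[(3)] The principal graph alone suffices for all doubly transitive groups whose point stabilizer has a normal subgroup acting regularly on the remaining points (Corollary \ref{CR}), for both doubly transitive actions of $Sp_{2d}(2)$, and for the affine symplectic groups (Theorem \ref{Sp}).
For the simple groups $Sz(q)$, ${}^2G_2(q)$, $PSU_3(q)$ and $Sp_{2d}(2)$, the graph also determines the group (Theorems \ref{rankone} and \ref{Sp}).
\end{itemize}
The classification of doubly transitive groups is used only for the last assertion.

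The plan of looking for a subcategory that resembles $\Rep(G)$ and then counting dimensions is taken from \cite{I24}.
We use such a subcategory differently.
By a construction of Brugui\`eres and Natale \cite{BN}, it makes $\iota\biota$ a commutative algebra in a Drinfeld center.
Applying the dimension count to $\alpha$-induction \cite{LR,BE}, we show that this algebra generates a symmetric category, and $\Gamma$ is recovered by Tannaka duality.
This is done in Sections 3 and 4.

In Sections 5 and 6 we give two ways of obtaining the subcategory from the principal graph.
The first is combinatorial.
The second uses the Schur product theorem for fusion rings \cite{Li,LPW}.
Positivity of this kind has been used to exclude fusion rings and principal graphs \cite{LPW,HLPW}; here it forces a fusion subcategory to exist.

These two criteria do not reach every doubly transitive group.
For $PSL_d(q)$ with $d\geq 3$, for example, our general result still needs the fusion rules.
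Thus we do not prove the following statement in full.

\begin{conjecture}
A weak Goldman-type theorem holds for every doubly transitive permutation group.
\end{conjecture}

By Lemma \ref{eta} and Theorem \ref{char}, the conjecture is equivalent to the assertion that, for these graphs, no power of $\eta$ contains $\lambda$.

\section{Preliminaries}
\subsection{Sectors and bimodules}
The inclusion $M\supset N$ is always irreducible, of finite index, and of finite depth.
As in \cite[Subsection 2.4]{I24}, we may assume in the proofs that the factors are properly infinite, and we use sector notation.
Let $\cC$ and $\cD$ be the unitary fusion categories generated by $\biota\iota$ and $\iota\biota$ respectively.
An $M$-$N$ sector always means one arising from the inclusion.
The principal graph is the graph of multiplication by $\iota$, from $\Irr(\cC)$ to the irreducible $M$-$N$ sectors, with distinguished vertex $\id$.

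The object $A=\iota\biota$ is a $Q$-system in $\cD$.
We write $m$ for its multiplication and $\epsilon$ for its unit.
By Longo's theorem \cite{Lo}, equivalence classes of irreducible $Q$-systems in $\End(M)$ correspond to inner conjugacy classes of irreducible finite index subfactors of $M$.

We identify the $M$-$N$ sectors with the right $A$-modules in $\cD$ by $\mu\mapsto\mu\biota$, and $\cC$ with the category of $A$-bimodules in $\cD$ by $\beta\mapsto\iota\beta\biota$ (see \cite{M1}).
Then $\beta\mapsto\iota\beta$ is the functor forgetting the left action.
The sector $\id_N$ is the bimodule $A$, and $\biota\iota$ is the free bimodule $A\otimes A$.
A bimodule with underlying object $Y$ has dimension $d(Y)/d(A)$ in $\cC$.

\subsection{Fusion categories}
We write $\dim\cE$ for the Frobenius--Perron dimension of a fusion category $\cE$, and $\cZ$ for the Drinfeld center of $\cD$.
We use the following known results.
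\begin{itemize}
\item[(F1)] The category $\cZ$ is a braided fusion category.
If $\cE\subset\cZ$ is a fusion subcategory and $\cE'$ is its centralizer, then $\dim\cE\cdot\dim\cE'=(\dim\cD)^2$ (\cite{M2}, \cite[Sections 8.21 and 9.3]{EGNO}).
\item[(F2)] Let $\cE\to\cD$ be a tensor functor between fusion categories whose image generates $\cD$.
Then $\dim\cE\geq\dim\cD$, with equality only if the functor is an equivalence \cite[Section 6.3]{EGNO}.
\item[(F3)] A symmetric fusion category is equivalent to $\Rep(\Gamma)$ for a finite group $\Gamma$, with the braiding given by the sign rule for the grading by a central element $z$ with $z^2=e$ (\cite{De}, \cite[Section 9.9]{EGNO}).
\item[(F4)] A monoidal equivalence between unitary fusion categories is monoidally isomorphic to a unitary one \cite{R}.
\item[(F5)] Every symmetric braiding on $\Rep(\Gamma)$ is the flip multiplied by a bicharacter of $\widehat{V}$, where $V$ is an abelian normal subgroup of $\Gamma$ \cite{Da}.
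\item[(F6)] Let $K$ be the complexified fusion ring of a unitary fusion category, regarded as a $C^*$-algebra with $x^*=\bar{x}$.
Define a bilinear product on $K$ by $x*y=\delta_{x,y}d(x)^{-1}x$ for irreducible $x,y$.
If $a,b\in K$ are positive, then so is $a*b$ \cite[Proposition 7.6]{LPW}.
\end{itemize}

\subsection{Group-subgroup subfactors}
Permutation groups are finite and act faithfully.
Let $\Gamma$ be transitive on $X$, and let $G=\Gamma_{x_0}$.
Choose representatives $x_0,\ldots,x_{r-1}$ of the $G$-orbits, and let $d_j$ be the length of the orbit of $x_j$.
We call $d_1,\ldots,d_{r-1}$ the non-trivial subdegrees.

For the group-subgroup subfactor we have $\cD=\Rep(\Gamma)$ and $A=C(X)$, and $\cC$ is the category of $\Gamma$-equivariant vector bundles on $X\times X$ (see \cite{KY}).
Let $\cC_j$ consist of the bundles supported on the orbit of $(x_0,x_j)$.
Then $\cC=\bigoplus_j\cC_j$, and the following hold.
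\begin{itemize}
\item[(G1)] $\cC_0=\Rep(G)$ is a fusion subcategory, and $\beta\mapsto\iota\beta$ is a bijection from $\Irr(\cC_0)$ onto the set of irreducible $M$-$N$ sectors.
\item[(G2)] Each $\cC_j$ is stable under left and right multiplication by $\cC_0$, and $[\biota\iota]=\bigoplus_j[\lambda_j]$ with $\lambda_j\in\Irr(\cC_j)$.
\item[(G3)] The irreducibles of $\cC_j$ correspond to the irreducible characters $\xi$ of $\Gamma_{x_0,x_j}$, and have dimension $d_j\xi(e)$.
\end{itemize}
The group $\Gamma$ is primitive if and only if its non-diagonal orbital graphs are connected, that is, if and only if each $\lambda_j$ with $j\neq0$ generates $\cC$.
So primitivity can be read off from the fusion rules.

\begin{definition}[\cite{I24}]
A \textit{weak Goldman-type theorem} holds for a graph if every subfactor with this principal graph has the form $M=R\rtimes\Gamma\supset N=R\rtimes G$, for an outer action of a transitive permutation group $\Gamma$ with point stabilizer $G$, and $R$ is unique up to inner conjugacy in $N$.
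The theorem is \textit{strong} if the graph also determines the permutation group.
A Goldman-type theorem for a permutation group means one for the principal graph of its group-subgroup subfactor.
\end{definition}

\begin{lemma}\label{realize}
Suppose that a unitary equivalence $\cD\cong\Rep(\Gamma)$ takes the $Q$-system $A$ to $C(\Gamma/G)$.
Then $M=R\rtimes\Gamma\supset N=R\rtimes G$ for a subfactor $R\subset N$ and an outer action of $\Gamma$ on $R$.
\end{lemma}

\begin{proof}
The $Q$-system $C(\Gamma)$ in $\cD$ comes from an irreducible subfactor $R\subset M$.
Its bimodules form the category of $\Gamma$-graded Hilbert spaces, so $M=R\rtimes\Gamma$ by the characterization of crossed products.
The subalgebra $C(\Gamma/G)\subset C(\Gamma)$ is the $Q$-system of $R\rtimes G\subset M$.
Hence $R\rtimes G$ is inner conjugate to $N$, and we replace $R$ by the corresponding conjugate.
\end{proof}

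\begin{lemma}\label{unique}
Suppose $M=R_i\rtimes\Gamma_i\supset N=R_i\rtimes G_i$ for $i=1,2$, where $\Gamma_i$ is a transitive permutation group with point stabilizer $G_i$, acting outerly on $R_i$.
If $\Gamma_1$ is primitive, then $R_1$ and $R_2$ are inner conjugate in $N$.
\end{lemma}

\begin{proof}
The two equivalences $\cD\cong\Rep(\Gamma_i)$ give two symmetric braidings on $\cD$, and $A$ is commutative for both.
By (F5) they differ by a bicharacter of $\widehat{V}$, with $V$ abelian and normal in $\Gamma_1$.
If $V\neq\{e\}$, then $V$ is regular by primitivity.
In that case $A$ is the group algebra of $\widehat{V}$, and its commutativity for both braidings makes the bicharacter trivial.
So the braidings agree in every case.
By the uniqueness part of the Doplicher--Roberts theorem \cite{DR}, the equivalence $\Rep(\Gamma_1)\cong\Rep(\Gamma_2)$ comes from a group isomorphism.
Therefore the $Q$-systems $C(\Gamma_i)$ are equivalent, and $R_2=uR_1u^*$ for a unitary $u\in M$.

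Now $u^*Nu=R_1\rtimes G'$ for a subgroup $G'$ of $\Gamma_1$.
The $\Gamma_1$-algebras $C(\Gamma_1/G')$ and $C(\Gamma_1/G_1)$ are isomorphic, so $G'$ is conjugate to $G_1$.
After multiplying $u$ by an implementing unitary of the crossed product, we may assume that $u$ normalizes $N$.
If $G_1=\{e\}$, then $R_1=N=R_2$.
Otherwise all non-trivial subdegrees exceed 1, so $\id$ is the only automorphism contained in $\biota\iota$.
Then $\Ad\,u$ is inner on $N$, and irreducibility gives $u\in N$.
\end{proof}

\subsection{The sector $\eta$}
Suppose that $[\biota\iota]=[\id]\oplus[\lambda]$, with $\lambda$ irreducible and $d(\lambda)>1$.
We define
\begin{equation}\label{defeta}
[\eta]=\bigoplus_{x\in\Irr(\cC),\ d(x)<d(\lambda)}\dim(x,\lambda^2)\,[x].
\end{equation}
This sector is self-conjugate and contains $\id$.

Let $\cG$ be a finite connected bipartite graph with even vertices $i\in I$, odd vertices $j\in J$, and adjacency matrix $\Delta=(\Delta_{ij})$.
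Assume that it has a distinguished even vertex $0$ of valency one, whose neighbor we also call $0$.
Following \cite{I24}, let $\widetilde{\cG}$ be obtained by joining a new vertex to each $i\in I$ by one edge.
The new vertex at $0$ is distinguished.

If $\widetilde{\cG}$ is the principal graph of $M\supset N$, we write $\beta_i\in\Irr(\cC)$ for the new vertices and $\sigma_j\in\Irr(\cC)$ for the vertices in $J$.
Then $\beta_0=\id$ and $\sigma_0=\lambda$, the irreducible $M$-$N$ sectors are the $\iota\beta_i$, and
\begin{equation}\label{graph}
[\iota\sigma_j]=\bigoplus_{i\in I}\Delta_{ij}[\iota\beta_i],\qquad
[\lambda\beta_i]=\bigoplus_{j\in J}\Delta_{ij}[\sigma_j].
\end{equation}

Let $\Gamma$ be doubly transitive of degree $n\geq3$, with one-point and two-point stabilizers $G>H$.
Its principal graph is $\widetilde{\cG^G_H}$, where $\cG^G_H$ is the induction-reduction graph with $I=\widehat{G}$ and $J=\widehat{H}$ \cite[Subsection 2.3]{I24}.
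The Perron--Frobenius eigenvector shows that any subfactor with this principal graph satisfies
\begin{equation}\label{dims}
d(\beta_\pi)=\pi(e),\qquad d(\sigma_\xi)=(n-1)\xi(e).
\end{equation}
The next lemma therefore applies to it.

\begin{lemma}\label{eta}
Suppose that the principal graph is $\widetilde{\cG}$ and that $d(\sigma_j)\geq d(\lambda)>1$ for all $j$.
Then
$$[\eta]=\bigoplus_{i\in I}\Delta_{i0}[\beta_i],\qquad [\iota\eta]=[\iota\lambda],\qquad [\lambda\eta]=[\eta\lambda].$$
In particular $d(\eta)=d(\lambda)$.
\end{lemma}

\begin{proof}
Let $\eta_0=\bigoplus_i\Delta_{i0}\beta_i$.
By Eq.~\eqref{graph} we have $[\iota\eta_0]=[\iota\lambda]$.
Thus $d(\eta_0)=d(\lambda)>1$, and since $\eta_0$ contains $\id$, all its irreducible components have dimension less than $d(\lambda)$.
Multiplying by $\biota$ gives
$$[\lambda]\oplus[\lambda^2]=[\eta_0]\oplus[\lambda\eta_0].$$
Since $\lambda\eta_0$ is a sum of sectors $\sigma_j$, we get $[\eta]=[\eta_0]$.
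The displayed equation now shows that $\lambda\eta$ is self-conjugate, so $[\lambda\eta]=[\eta\lambda]$.
\end{proof}

\subsection{The strategy of the proofs}
\begin{definition}
A \textit{complement} for $M\supset N$ is a fusion subcategory $\cC_0\subset\cC$ such that $\beta\mapsto\iota\beta$ is a bijection from $\Irr(\cC_0)$ onto the set of irreducible $M$-$N$ sectors.
\end{definition}

We do not assume that a complement is the representation category of a group.
Each of our theorems is proved in three steps.
\begin{itemize}
\item[(1)] Find a complement $\cC_0$. It makes $A$ a commutative algebra in $\cZ$.
\item[(2)] Find a subobject $\kappa$ of $A$ in $\cZ$ that generates $\cD$, and whose image in $\cC$ is too small to have a component outside $\cC_0$.
\item[(3)] Deduce that $\kappa$ generates a symmetric subcategory of $\cZ$ that contains $A$ and is equivalent to $\cD$.
\end{itemize}

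\section{Reconstruction from a complement}
Throughout this section $\cC_0$ is a complement.
Forgetting the left action is then an equivalence from $\cC_0$ to the category of right $A$-modules.
In other words:
\begin{itemize}
\item[$(\dagger)$] Every right $A$-module has a unique left action making it a bimodule in $\cC_0$, and every right module map respects these left actions.
\end{itemize}
For $Y\in\cD$, let $\ell_Y:A\otimes Y\otimes A\to Y\otimes A$ be this left action on the free right module $Y\otimes A$, and set
$$c_Y=\ell_Y(1\otimes1\otimes\epsilon):A\otimes Y\to Y\otimes A.$$
The next lemma is a form of the construction in \cite[Section 6]{BN}.
We include the proof because we need its relation to $(\dagger)$.

\begin{lemma}\label{half}
The family $c$ is a half-braiding, and $(A,c)$ is a commutative algebra in $\cZ$.
\end{lemma}

\begin{proof}
The left and right actions commute, so $\ell_Y=(1\otimes m)(c_Y\otimes1)$.
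For $f:Y\to Y'$, the map $f\otimes1$ is a right module map.
By $(\dagger)$ it is a left module map, so $c$ is natural.
We have $c_{\id}=1$ because $A\in\cC_0$.

The bimodule $(Y\otimes A)\otimes_A(Y'\otimes A)$ lies in $\cC_0$, and $1_Y\otimes\ell_{Y'}$ identifies it with the right module $Y\otimes Y'\otimes A$.
Uniqueness in $(\dagger)$ gives
$$c_{Y\otimes Y'}=(1\otimes c_{Y'})(c_Y\otimes1).$$
A natural family with these properties is invertible in a rigid category, the inverse of $c_Y$ being a rotation of $c_{\bar{Y}}$.
So $c$ is a half-braiding.

Associativity and unitality of $\ell_Y$ read
$$c_Y(m\otimes1)=(1\otimes m)(c_Y\otimes1)(1\otimes c_Y),\qquad c_Y(\epsilon\otimes1)=1\otimes\epsilon.$$
Thus $m$ and $\epsilon$ are morphisms in $\cZ$.
Finally, $m:A\otimes A\to A$ is a right module map, so $(\dagger)$ gives $m\ell_A=m(1\otimes m)$.
Hence $mc_A=m$.
\end{proof}

Let $b$ be the braiding of $\cZ$, so that $b_{A,\kappa}=c_\kappa$ for $\kappa\in\cZ$.
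The opposite braiding gives a second left action on the right module $\kappa\otimes A$, namely
$$(1\otimes m)(b_{\kappa,A}^{-1}\otimes1).$$
We denote the resulting bimodule by $\alpha(\kappa)\in\cC$.
This is $\alpha$-induction \cite{LR,BE}.
It is additive in $\kappa$, and $d(\alpha(\kappa))=d(\kappa)$.

\begin{lemma}\label{alpha}
Let $\kappa$ be a non-zero subobject of $A$ in $\cZ$.
Then $\alpha(\kappa)$ contains $\id$ and is contained in $(\biota\iota)^2$.
\end{lemma}

\begin{proof}
Let $f:\kappa\to A$ be the inclusion.
Naturality of $b$ and commutativity of $A$ give
$$m(f\otimes1)b_{\kappa,A}^{-1}=mb_{A,A}^{-1}(1\otimes f)=m(1\otimes f).$$
So $m(f\otimes1):\alpha(\kappa)\to A$ is a non-zero bimodule map, which proves the first assertion.
The bimodule $\alpha(\kappa)$ is a quotient of the free bimodule $A\otimes\kappa\otimes A$.
The latter is a summand of $A\otimes A\otimes A$, which is $(\biota\iota)^2$.
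\end{proof}

\begin{theorem}\label{reconstruct}
Let $\cC_0$ be a complement.
Suppose that $A$ has a subobject $\kappa$ in $\cZ$ such that $\kappa$ generates $\cD$ and $\alpha(\kappa)\in\cC_0$.
Then $M\supset N$ is the group-subgroup subfactor of a transitive permutation group.
\end{theorem}

\begin{proof}
By uniqueness in $(\dagger)$, the left action of $\alpha(\kappa)$ is $\ell_\kappa$.
Thus $b_{\kappa,A}^{-1}=b_{A,\kappa}$, that is, $\kappa$ centralizes $A$.
Let $\cE$ be the fusion subcategory of $\cZ$ generated by $\kappa$.
Then $A\in\cE'$, and $\cE\subset\cE'$ because $\kappa$ is a subobject of $A$.
The image of the forgetful functor $\cE\to\cD$ generates $\cD$.
By (F1) and (F2),
$$(\dim\cD)^2=\dim\cE\cdot\dim\cE'\geq(\dim\cE)^2\geq(\dim\cD)^2.$$
Hence $\cE=\cE'$, and $\cE\to\cD$ is an equivalence.
In particular $A\in\cE$.
So $\cD$ has a symmetric braiding for which $A$ is commutative.

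By (F3) and (F4), there is a unitary equivalence $\cD\cong\Rep(\Gamma)$ under which the $Q$-system $A$ becomes a finite dimensional $C^*$-algebra with a $\Gamma$-action, supercommutative for the grading by a central element.
An odd element $a$ satisfies $a^*a+aa^*=0$, so $a=0$.
Therefore $A=C(X)$ for a finite $\Gamma$-set $X$.
The action is transitive because $A$ contains $\id$ only once, and faithful because $A$ generates $\cD$.
Lemma \ref{realize} completes the proof.
\end{proof}

When $\biota\iota$ has more than two components, we need to know that the components of $A$ lift to $\cZ$.

\begin{lemma}\label{lift}
Suppose that $\cC_0$ is a complement and that $\cC=\bigoplus_{j=0}^{r-1}\cC_j$ is a decomposition satisfying {\rm(G2)}.
Then $\End_{\cZ}(A)=\End_{\cD}(A)$.
Consequently every subobject of $A$ in $\cD$ is a subobject in $\cZ$.
\end{lemma}

\begin{proof}
Let $B=A\otimes A$ be the free bimodule, and let $p_j\in\End_{\cC}(B)$ be the projection onto $\lambda_j$.
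The morphisms $v_j=p_j(\epsilon\otimes\epsilon)$ form a basis of $\Hom_{\cD}(\id,A\otimes A)$.
We claim that they are morphisms in $\cZ$.

Let $Y\in\cD$, and let $\beta=Y\otimes A\in\cC_0$.
We have
$$B\otimes_A\beta=A\otimes Y\otimes A,\qquad \beta\otimes_AB=Y\otimes A\otimes A,$$
and $c_Y\otimes1$ is a bimodule isomorphism from the first to the second.
By (G2), the maps $p_j\otimes_A1$ and $1\otimes_Ap_j$ are the projections onto the $\cC_j$-parts of these bimodules.
Hence $c_Y\otimes1$ intertwines them.
Composing this relation with $\epsilon\otimes1_Y\otimes\epsilon$ gives
$$(c_Y\otimes1)(1\otimes c_Y)(v_j\otimes1_Y)=1_Y\otimes v_j,$$
which is the claim.

Let $\bar{A}$ be the dual of $A$ in $\cZ$.
By the Cauchy--Schwarz inequality for multiplicities,
$$r\leq\dim\Hom_{\cZ}(\bar{A},A)\leq\dim\End_{\cZ}(A)\leq\dim\End_{\cD}(A)=r,$$
and the lemma follows.
\end{proof}

\section{Characterizations by fusion rules}
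\begin{theorem}\label{char}
Let $M\supset N$ be a finite depth subfactor of index larger than $2$ such that $[\biota\iota]=[\id]\oplus[\lambda]$ with $\lambda$ irreducible.
Define $\eta$ by Eq.~\eqref{defeta}.
The following are equivalent.
\begin{itemize}
\item[$(1)$] There are a subfactor $R\subset N$ and an outer action on $R$ of a doubly transitive permutation group $\Gamma$, with point stabilizer $G$, such that
$$M=R\rtimes\Gamma\supset N=R\rtimes G.$$
\item[$(2)$] $d(\eta)=d(\lambda)$, and no power of $\eta$ contains $\lambda$.
\end{itemize}
In this case $R$ is unique up to inner conjugacy in $N$.
\end{theorem}

\begin{proof}
If (1) holds, Lemma \ref{eta} shows that $d(\eta)=d(\lambda)$ and that $\eta$ lies in $\Rep(G)\subset\cC$.
This subcategory does not contain $\lambda$, so (2) holds.

Assume (2), and let $\cC_0$ be the fusion subcategory generated by $\eta$.
Since $\lambda\notin\cC_0$, for $\beta,\beta'\in\cC_0$ we have
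$$\dim(\iota\beta,\iota\beta')=\dim(\beta,\beta')+\dim(\beta\overline{\beta'},\lambda)=\dim(\beta,\beta').$$
So the sectors $\iota\beta$ with $\beta\in\Irr(\cC_0)$ are irreducible and distinct.
For such $\beta$,
$$\dim(\iota\beta,\iota\lambda)=\dim(\beta,\lambda\oplus\lambda^2)\geq\dim(\beta,\eta).$$
Thus $\iota\lambda$ contains $\iota\eta$, and $d(\eta)=d(\lambda)$ gives $[\iota\lambda]=[\iota\eta]$.
Hence $[\iota\biota\iota]=[\iota(\id\oplus\eta)]$, and by induction
$$[(\iota\biota)^l\iota]=[\iota(\id\oplus\eta)^l]\qquad(l\geq0).$$
Every irreducible $M$-$N$ sector occurs on the left for some $l$.
Therefore $\cC_0$ is a complement.

By Lemma \ref{half} and semisimplicity, $A=\id\oplus\kappa$ in $\cZ$.
The object $\kappa$ generates $\cD$, and $d(\kappa)=d(\lambda)>1$.
By Lemma \ref{alpha}, $\alpha(\kappa)$ contains $\id$, so all its irreducible components have dimension less than $d(\lambda)$.
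By the same lemma they occur in $\id\oplus2\lambda\oplus\lambda^2$, and hence in $\eta$.
Thus $\alpha(\kappa)\in\cC_0$, and Theorem \ref{reconstruct} applies.
The resulting group is doubly transitive by (G2).
Uniqueness follows from Lemma \ref{unique}.
\end{proof}

\begin{remark}
Neither condition in (2) can be dropped.
The $A_4$ subfactor has $\eta=\id$.
In the commutative even part of the Haagerup subfactor, the components of $\lambda^2$ have dimensions $1$, $d(\lambda)-1$, $d(\lambda)$ and $d(\lambda)+1$, so $d(\eta)=d(\lambda)$.
\end{remark}

We say that two subfactors \textit{have the same fusion rules} if there are bijections between their irreducible $N$-$N$, $N$-$M$, $M$-$N$ and $M$-$M$ sectors that match the inclusion maps and preserve the decompositions of all products.
A primitive group is \textit{affine} if it has a non-trivial abelian normal subgroup $V$.
It is then $V\rtimes G$ acting on $V$, where $V$ is an elementary abelian $p$-group on which $G$ acts irreducibly.

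\begin{theorem}\label{fusion}
Let $\Gamma$ be a primitive permutation group satisfying one of the following conditions.
\begin{itemize}
\item[$(1)$] $\Gamma$ is doubly transitive.
\item[$(2)$] $\Gamma$ is affine.
\item[$(3)$] The permutation character has a non-trivial irreducible constituent whose degree is at most the smallest non-trivial subdegree.
\end{itemize}
Let $M\supset N$ have the same fusion rules as the group-subgroup subfactor of $\Gamma$.
Then
$$M=R\rtimes\Gamma_1\supset N=R\rtimes G_1$$
for an outer action of a primitive permutation group $\Gamma_1$ with point stabilizer $G_1$.
The subfactor $R$ is unique up to inner conjugacy in $N$, and $\Gamma_1$ has the same degree and character table as $\Gamma$.
\end{theorem}

\begin{proof}
It suffices to show that $M\supset N$ is a group-subgroup subfactor.
Indeed, the fusion rules determine primitivity, the degree and the character table, and Lemma \ref{unique} gives uniqueness.
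Condition (1) implies (3), since both numbers equal $|X|-1$.

Assume (3).
The fusion rules give a decomposition $\cC=\bigoplus_j\cC_j$ in which $\cC_0$ is a complement, (G2) holds, and every irreducible of $\cC_j$ has dimension at least $d_j$.
Let $\kappa\subset A$ correspond to the constituent in (3).
This constituent is faithful: a non-trivial normal subgroup of $\Gamma$ is transitive, so it fixes only the constants in $C(X)$.
Hence $\kappa$ generates $\cD$.
By Lemma \ref{lift}, $\kappa$ is a subobject of $A$ in $\cZ$.
The sector $\alpha(\kappa)$ contains $\id$ by Lemma \ref{alpha}, and its dimension is at most $d_j$ for every $j\neq0$.
So $\alpha(\kappa)\in\cC_0$, and Theorem \ref{reconstruct} applies.

Assume (2), and write $\Gamma=V\rtimes G$.
The non-trivial subdegrees are the lengths of the non-zero $G$-orbits on $V$.
The degrees of the non-trivial constituents of the permutation character are the lengths of the non-zero $G$-orbits on $\widehat{V}$.
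Therefore at least one of the primitive groups $V\rtimes G$ and $\widehat{V}\rtimes G$ satisfies (3), and we may assume that the second one does.

For an outer action of $V\rtimes G$ on a factor $P$, the basic construction of $P\rtimes(V\rtimes G)\supset P\rtimes G$ is
\begin{equation}\label{dual}
(P\rtimes V)\rtimes(\widehat{V}\rtimes G)\supset(P\rtimes V)\rtimes G,
\end{equation}
where $\widehat{V}$ acts by the dual action.
This is a group-subgroup subfactor of $\widehat{V}\rtimes G$.
So if $N_1\subset N\subset M$ is a downward basic construction, then $N\supset N_1$ has the fusion rules of $\widehat{V}\rtimes G$.
By case (3), it is the group-subgroup subfactor of a primitive group $\Gamma_2$ with the character table of $\widehat{V}\rtimes G$.
In particular $\Gamma_2$ has a normal subgroup of prime power order $|V|$.
The center of this subgroup is a non-trivial abelian normal subgroup, so $\Gamma_2$ is affine.
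Applying Eq.~\eqref{dual} to $\Gamma_2$, we see that $M\supset N$ is a group-subgroup subfactor.
\end{proof}

\begin{remark}
Condition (3) holds for the following primitive groups, which have unbounded rank.
\begin{itemize}
\item[(i)] $\fS_l$ on $k$-subsets, with $l\geq2k+2$.
There is a constituent of degree $l-1$, and the non-trivial subdegrees are $\binom{k}{i}\binom{l-k}{i}$ for $1\leq i\leq k$.
\item[(ii)] $PSL_d(q)$ on $k$-dimensional subspaces, where we may assume $k\leq d/2$.
There is a constituent of degree $q+\cdots+q^{d-1}$, and the non-trivial subdegrees are $q^{i^2}\binom{k}{i}_q\binom{d-k}{i}_q$ for $1\leq i\leq k$.
\item[(iii)] $\fS_l\wr\fS_k$ in product action, with $l\geq3$.
The degrees of the constituents and the subdegrees are both $\binom{k}{i}(l-1)^i$ for $0\leq i\leq k$.
\end{itemize}
\end{remark}

\section{Goldman-type theorems for groups of Lie rank one}
From now on we assume only the principal graph.
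The first criterion concerns arbitrary graphs.

\begin{theorem}\label{tails}
Let $\cG$ be as in Subsection 2.4, and suppose that every odd vertex of $\cG$ is adjacent to an even vertex of valency one.
Then every subfactor with principal graph $\widetilde{\cG}$ is the group-subgroup subfactor of a doubly transitive group, and a weak Goldman-type theorem holds for $\widetilde{\cG}$.
\end{theorem}

\begin{proof}
Index 2 is Goldman's theorem, so assume $d(\lambda)>1$.
For each $j\in J$ choose a neighbor $i(j)\in I$ of valency one, and put $\gamma_j=\beta_{i(j)}$.
By Eq.~\eqref{graph} we have $[\lambda\gamma_j]=[\sigma_j]$.
Thus $d(\sigma_j)\geq d(\lambda)$, and Lemma \ref{eta} applies.
It gives $[\iota\eta\gamma_j]=[\iota\sigma_j]$, and so for $j,k\in J$,
$$\delta_{j,k}=\dim(\iota\sigma_j,\iota\gamma_k)=\dim(\iota\eta\gamma_j,\iota\gamma_k)
=\dim(\eta\gamma_j,\gamma_k)+\dim(\eta\gamma_j,\sigma_k).$$
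The first term on the right is at least $\delta_{j,k}$ because $\eta$ contains $\id$.
Hence $\eta\gamma_j$ contains no $\sigma_k$.

Since $\eta$ and $\lambda$ are self-conjugate and commute, for all $i\in I$ and $j\in J$ we get
$$\dim(\eta\beta_i,\sigma_j)=\dim(\eta\beta_i,\lambda\gamma_j)=\dim(\lambda\beta_i,\eta\gamma_j)=0.$$
By induction every power of $\eta$ is a sum of sectors $\beta_i$, and does not contain $\lambda$.
Now apply Theorem \ref{char}.
\end{proof}

The theorem applies to all the graphs $\widetilde{\cG_{\mathbf{m},n}}$ of \cite{I24}.
The cases $\widetilde{\cG_{\mathbf{m},1}}$ and $\widetilde{\cG_{(1^m),2}}$ were treated in Theorems 4.1 and 5.1 there.

\begin{corollary}\label{CR}
Let $\Gamma$ be doubly transitive on $X$, with $G=\Gamma_x$ and $H=\Gamma_{x,y}$.
If every irreducible character of $H$ extends to $G$, then a weak Goldman-type theorem holds for $\Gamma$.
This is the case if $G$ has a normal subgroup acting regularly on $X\setminus\{x\}$, and also if $\Gamma$ is a subgroup of $A\Gamma L_1(q)$ acting on $\F_q$.
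\end{corollary}

\begin{proof}
An extension of $\xi\in\widehat{H}$ is an even vertex of $\cG^G_H$ of valency one adjacent to $\xi$, so Theorem \ref{tails} applies.
If $U$ is normal in $G$ and regular on $X\setminus\{x\}$, then $G=U\rtimes H$, and characters of $H$ extend.
In the last case, $H$ embeds in the cyclic group $G/(G\cap GL_1(q))$, so its characters again extend.
\end{proof}

The corollary covers every group between $T$ and $\Aut(T)$ in its natural doubly transitive action, where $T$ is one of the simple groups $PSL_2(q)$, $PSU_3(q)$, $Sz(q)$ and ${}^2G_2(q)$.
Here $U$ is the unipotent radical of a Borel subgroup.

\begin{theorem}\label{rankone}
A strong Goldman-type theorem holds for the simple groups $Sz(q)$ of degree $q^2+1$, ${}^2G_2(q)$ of degree $q^3+1$, and $PSU_3(q)$ of degree $q^3+1$.
\end{theorem}

\begin{proof}
Let $\Gamma$ be one of these groups, of degree $n$.
Corollary \ref{CR} gives a doubly transitive group $\Gamma_1$.
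It has the same degree and order as $\Gamma$, because the graph determines the index and $\dim\cC$.
So its two-point stabilizer has order $q-1$, $q-1$ or $(q^2-1)/\gcd(3,q+1)$ respectively.

In each case this order is less than $(n-2)/2$.
Moreover $n\geq28$, and $n$ is not a prime power.
The classification of doubly transitive groups \cite[Sections 7.3 and 7.4]{C} then shows that $\Gamma_1$ is an almost simple group of Suzuki, Ree or unitary type in its natural action.

Two different socles in these families have the same degree only in two situations.
The first is ${}^2G_2(q)$ and $PSU_3(q)$, and there $|\Aut({}^2G_2(q))|<|PSU_3(q)|$.
The second is $Sz(s^3)$ and $PSU_3(s^2)$, with $s$ an odd power of 2.
Their two-point stabilizers have orders $s^3-1$ and $s^4-1$, neither of which divides the other.
Hence $\Gamma_1$ has socle $\Gamma$, and $\Gamma_1=\Gamma$ by comparing orders.
\end{proof}

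\section{Goldman-type theorems for symplectic groups}
The second criterion applies to groups having elements that behave like reflections.
The transpositions in a symmetric group are the simplest example.

\begin{theorem}\label{reflection}
Let $\Gamma$ be doubly transitive of degree $n$, and let $0<k<n$.
Suppose that the set $S$ of all elements with exactly $k$ fixed points is non-empty, and that
\begin{equation}\label{fix}
\Fix(st)=\Fix(s)\cap\Fix(t)
\end{equation}
whenever $s,t\in S$ have a common fixed point and $st\neq e$.
Then a weak Goldman-type theorem holds for $\Gamma$.
\end{theorem}

Let $G>H$ be the one-point and two-point stabilizers, and let $M\supset N$ have principal graph $\widetilde{\cG^G_H}$.
The hypothesis implies $n\geq3$.
We will show that the eigenvalue $d(\eta)$ of $\eta$ is not simple.

Let $K$ be the fusion $C^*$-algebra of $\cC$.
Let $\tau$ be its trace given by the coefficient of $1=[\id]$, and put $\langle a,b\rangle=\tau(b^*a)$.
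Then $\Irr(\cC)$ is an orthonormal basis.
The element $B=[\biota\iota]=1+\lambda$ is positive by Frobenius reciprocity.
For class functions $f$ on $G$ and $f'$ on $H$, put
$$\beta(f)=\sum_{\pi\in\widehat{G}}\langle f,\pi\rangle_G\,\beta_\pi,\qquad
\sigma(f')=\sum_{\xi\in\widehat{H}}\langle f',\xi\rangle_H\,\sigma_\xi,\qquad
\theta(f)=\beta(f)+\sigma(f|_H).$$
Let $\chi=1+\Ind_H^G1$ be the number of fixed points, as a function on $G$.
Eq.~\eqref{graph} gives $B\beta(f)=\theta(f)$ and $B\sigma(f')=\theta(\Ind_H^Gf')$.
Therefore
\begin{equation}\label{theta}
\theta(1)=B,\qquad B\theta(f)=\theta(\chi f).
\end{equation}
Let $\delta$ be the indicator function of $e\in G$.

\begin{lemma}\label{positive}
There are a class function $f$ on $G$ and a number $c>0$ such that $w=\theta(f)+c\beta(\delta)$ is positive in $K$.
\end{lemma}

\begin{proof}
Let $z$ be the indicator function of $S\cap G$.
Since $S\cap G$ is a level set of $\chi$, there is a real polynomial $P$ with $z=P(\chi)^2$.
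By Eq.~\eqref{theta}, $\theta(z)=P(B)^2B$ is positive.
By (F6), so is
$$w=|G|\,\theta(z)*\theta(z).$$

The product $*$ involves only the dimensions, which are given by Eq.~\eqref{dims}.
Irreducible characters $\pi,\pi'$ of $G$ satisfy
$$\frac{1}{|G|}\sum_{st=g}\pi(s)\pi'(t)=\delta_{\pi,\pi'}\frac{\pi(g)}{\pi(e)},$$
and likewise for $H$.
As $(n-1)|H|=|G|$, we obtain $w=\beta(\nu)+\sigma(\nu')$, where
$$\nu(g)=\#\{(s,t)\in(S\cap G)^2;\ st=g\},\qquad \nu'(h)=\#\{(s,t)\in(S\cap H)^2;\ st=h\}.$$
If $s,t\in S\cap G$ and $st\in H\setminus\{e\}$, then $s,t\in H$ by Eq.~\eqref{fix}.
So $\nu'=\nu$ on $H\setminus\{e\}$.
Since $S$ is closed under inversion,
$$c:=\nu(e)-\nu'(e)=|S\cap G|-|S\cap H|.$$
This is positive, because $S\cap G$ generates a non-trivial normal subgroup of $G$ and $H$ contains no such subgroup.
The lemma holds with $f=\nu-c\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reflection}]
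Let $p\in K$ be the spectral projection of $B$ for the eigenvalue 0.
For every class function $f$ on $G$ we have $p\theta(f)=pB\beta(f)=0$.
By Eq.~\eqref{theta}, $B(1-\theta(1/\chi))=0$, and hence
$$1-\theta(1/\chi)=p\bigl(1-\theta(1/\chi)\bigr)=p.$$
By Lemma \ref{eta}, $\eta$ is self-adjoint and commutes with $p$, and $B(\eta-\lambda)=0$.
Since $p\lambda=-p$, it follows that
$$p(1+\eta)=p(\eta-\lambda)=\eta-\lambda.$$

Let $w$ be as in Lemma \ref{positive}, and consider the positive functional $\omega(a)=\langle a,w\rangle$ on $K$.
For $a\in pK$ we have $\omega(a)=c\langle a,\beta(\delta)\rangle$.
Also $\langle\beta(f),\beta(\delta)\rangle=f(e)/|G|$ for every $f$, and $\eta=\beta(\chi-1)$.
The last two displayed equations therefore give
$$\omega(p)=\frac{c}{|G|}\Bigl(1-\frac1n\Bigr),\qquad \omega\bigl(p(1+\eta)\bigr)=\frac{c}{|G|}(n-1).$$
Thus $\omega(p)>0$ and $\omega(p(n-1-\eta))=0$.

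The element $p(n-1-\eta)$ is positive, since $\|\eta\|=d(\eta)=n-1$.
So it is not invertible in $pKp$, and there is a non-zero $a\in pKp$ with $\eta a=(n-1)a$.
As $Ba=0$, the vector $a$ is not proportional to the Perron--Frobenius eigenvector $\sum_xd(x)x$.
Hence the non-negative matrix of left multiplication by $\eta$ is reducible, which means that $\eta$ does not generate $\cC$.
Since $\lambda$ generates $\cC$, no power of $\eta$ contains $\lambda$.
Now apply Theorem \ref{char}.
\end{proof}

\begin{theorem}\label{Sp}
The following hold.
\begin{itemize}
\item[$(1)$] For $d\geq3$, a strong Goldman-type theorem holds for each of the doubly transitive actions of $Sp_{2d}(2)$, of degree $2^{d-1}(2^d\pm1)$.
\item[$(2)$] For $d\geq2$ and $Sp_{2d}(q)\leq G\leq\Gamma Sp_{2d}(q)$, a weak Goldman-type theorem holds for $\F_q^{2d}\rtimes G$ acting on $\F_q^{2d}$.
\end{itemize}
\end{theorem}

\begin{proof}
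(1) Let $V=\F_2^{2d}$, with symplectic form $(\cdot,\cdot)$.
The group acts on the set $X$ of quadratic forms that polarize to $(\cdot,\cdot)$ and have a given Arf invariant.
Given $Q\in X$, the forms with the same polarization are $Q_v=Q+(v,\cdot)$ for $v\in V$.
The Arf invariants of $Q_v$ and $Q$ differ by $Q(v)$.

We claim that a non-identity element $g$ has at most $k=2^{2d-2}$ fixed points, with equality exactly for the transvections.
If $g$ fixes $Q\in X$, then its fixed points in $X$ are the $Q_v$ with $v\in W=\ker(g-1)$ and $Q(v)=0$.
If $\dim W<2d-2$, there are fewer than $k$ of them.
The same is true if $\dim W=2d-2$, because $2d-2>d$ prevents $Q$ from vanishing on $W$.
If $\dim W=2d-1$, then $g$ is a transvection $t_v:x\mapsto x+(x,v)v$.
For every form $Q$ with the given polarization,
\begin{equation}\label{transvection}
t_vQ=Q+(Q(v)+1)(v,\cdot).
\end{equation}
So $t_v$ fixes exactly the $2^{2d-1}$ forms with $Q(v)=1$.
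The map $Q\mapsto Q_v$ permutes these forms and changes the Arf invariant, so $k$ of them lie in $X$.
This proves the claim.

If $t_vt_w\neq e$, then $v$ and $w$ are linearly independent.
Eq.~\eqref{transvection} then shows that $t_vt_w$ fixes $Q$ only if both factors do.
Thus Theorem \ref{reflection} applies, and gives a doubly transitive group $\Gamma_1$ of degree $n=2^{d-1}(2^d\pm1)$.

By Eq.~\eqref{theta}, the non-zero numbers of fixed points are the non-zero eigenvalues of $B$, so the graph determines them.
Hence the largest number of fixed points of a non-identity element of $\Gamma_1$ is $k$.
Note that
$$(n+2)/3<k<n-3.$$
The degree $n$ is even, at least 28, not a prime power, and different from 176 and 276.
By \cite[Sections 7.3 and 7.4]{C}, either $\Gamma_1$ contains $\fA_n$, or it is of linear, unitary or Ree type in odd characteristic, or it is $Sp_{2d}(2)$ in the given action.
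In the first case a 3-cycle has $n-3$ fixed points.
In the second case a non-identity element has at most $(n+2)/3$ fixed points.
For the linear type this follows by counting eigenvectors.
For the other two types it holds because the point stabilizer has a normal subgroup of odd order that is regular on the remaining points.
Therefore $\Gamma_1=Sp_{2d}(2)$.

(2) Take $k=q^{2d-1}$.
To check Eq.~\eqref{fix}, we may assume that the common fixed point is 0.
An element of $G$ that is not linear fixes at most $q^d<k$ vectors.
A linear symplectic similitude with exactly $k$ fixed vectors fixes a hyperplane pointwise, and so it is a symplectic transvection.
Let $s,t$ be transvections with centers $\F_qv$ and $\F_qw$.
If the centers differ, the equation
$$stx-x=(s-1)tx+(t-1)x\in\F_qv\oplus\F_qw$$
shows that $st$ fixes $x$ only if $s$ and $t$ do.
If the centers agree, then $st$ is either $e$ or a transvection with the same fixed hyperplane as $s$ and $t$.
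So Theorem \ref{reflection} applies.
\end{proof}

\end{document}
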